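# Exact Bounds on the Neutron Resonance in Bi-layer and Multi-band Superconductors

Claude

*Autonomous unpublished manuscript*

We determine when a neutron resonance implies that the superconducting gap changes sign. Within the random phase approximation at $T=0$, we prove that a sign-preserving state has no spin excitation below twice its minimum renormalized gap, for any bandstructure, number of orbitals, non-magnetic disorder and normal self-energy. The same argument limits the weight of any peak above threshold. A static Stoner condition is required and cannot be dropped. In BCS theory it follows from the stability of the normal metal smeared over the gap scale, and gaps with relative phase $\varphi$ obey the optimal bound $\omega_{\rm res}\ge\min 2|\Delta_{\mathbf k}\Delta_{\mathbf{k+q}}|^{1/2}|\cos(\varphi/2)|$. Retarded pairing and the out of phase $s$-wave state of a bi-layer are also treated.

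Inelastic neutron scattering is one of the few bulk probes sensitive to the phase of a superconducting order parameter. A sharp magnetic peak below the pair-breaking threshold is now routinely taken as evidence of a sign change [1]. Theory, however, has mostly shown that a sign change produces such a peak. The interpretation of experiments relies on the converse, and it is important to know when the converse is true.

The prototype is the 41 meV mode of $YBa_2Cu_3O_{6+x}$ [2], which is odd under exchange of the two layers. An even partner was found later, at 43 meV in an overdoped sample and at 53 meV in $YBa_2Cu_3O_{6.85}$ [3]. In iron-based superconductors the peaks are broader and lie close to threshold, and their meaning has been disputed [4,5].

Liu, Zha and Levin [6] obtained the 41 meV peak numerically in a bi-layer $d$-wave model, but could not exclude a state with out of phase $s$-wave gaps. The peak was subsequently understood as a bound state produced by a threshold singularity [7]. For linearized bands near crossing points of the Fermi surface ("hot spots"), an $s$-wave gap was found to give no resonance [8]. Hlobil, Narozhny and Schmalian [9] showed that the singularity requires a phase difference even when vertex corrections are included. A non-singular bubble can nevertheless reach the pole condition. Indeed, self-energy effects produce peaks in sign-preserving states [4,5], and Takeuchi, Yamakawa and Kontani [5] could not rule out that these fall below twice the gap near a magnetic instability. Here we replace threshold arguments by an inequality for the whole bubble, which to our knowledge is new.

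We consider singlet pairing at $T=0$, without spin-orbit coupling. As in Ref. [6],

$$\chi(\mathbf q,\omega)=\chi^o(\mathbf q,\omega)\,[1-J(\mathbf q)\chi^o(\mathbf q,\omega)]^{-1}. \tag{1}$$

Here $\chi^o$ and $J$ are matrices in the layers and orbitals of the unit cell, and $J$ is any static Hermitian interaction between their spin densities. Matrix inequalities refer to quadratic forms. A disordered sample is treated as one large cell.

For a time-reversal invariant state, the Nambu Green's function, including its self-energy, obeys

$$G_{\mathbf k}(z)=\int\frac{dA_{\mathbf k}(E)}{z-E},\qquad dA\ge0,\qquad G(-z)=-\tau_2G(z)\tau_2 . \tag{2}$$

Let a prime denote momentum $\mathbf{k+q}$, and let $\sum_{\mathbf k}$ be the zone average. The bubble with vertex $\Gamma$ is

$$\Pi_\Gamma(\omega)=\frac12\sum_{\mathbf k}\iint {\rm Tr}[\Gamma^\dagger dA'(E')\,\Gamma\, dA(E)]\,\frac{\Theta(E')-\Theta(E)}{E'-E-\omega}. \tag{3}$$

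A combination of spin densities with amplitudes $m_i$ has the vertex $m={\rm diag}(m_i)$, which commutes with the Nambu matrices $\tau_j$. Thus $\Pi_m(\omega)$ is the quadratic form of $\chi^o$. We compare it with the static quantity

$$X(\mathbf q)=\Pi_{m\tau_3}(0).$$

This differs from $\chi^o(\mathbf q,0)$ only in the sign of the anomalous term. For a sign-preserving state, it is the static spin bubble that would result from reversing the relative sign of the gaps. Let $\alpha$ be the largest eigenvalue of $JX$, and put $\chi_X=X(1-JX)^{-1}$.

Our aim is to prove

$$\chi^o(\mathbf q,\omega)\le X(\mathbf q)\qquad\text{for }0\le\omega<\Omega, \tag{4}$$

with an explicit $\Omega$ at or below the continuum edge. Its consequence for the cross section is as follows. *If Eq. (4) holds and $\alpha<1$, there is no spin excitation below $\Omega$, and for every $\omega_1>\Omega$*

$$\frac2\pi\int_0^{\omega_1}\frac{d\omega}{\omega}\,{\rm Im}\,\chi(\mathbf q,\omega)\;\le\;\Big(1-\frac{\Omega^2}{\omega_1^2}\Big)\chi_X(\mathbf q). \tag{5}$$

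To see this, note that Eqs. (2) and (3) give $\chi^o=\int d\rho(s)/(s-\omega^2)$, with $\rho\ge0$ supported on $s\ge\Omega^2$. Hence $0\le\chi^o\le X$ for all real $\omega^2<\Omega^2$. Inversion reverses matrix order, so $(\chi^o)^{-1}-J\ge X^{-1}-J>0$. (Singular matrices are handled by adding a small multiple of the identity.) Therefore $0\le\chi\le\chi_X$ in this range, and there is no pole.

In the upper half of the $\omega^2$ plane $\chi$ inherits a non-negative imaginary part from $\chi^o$, and it vanishes at infinity. It therefore obeys a Kramers-Kronig relation. Letting the frequency approach $\Omega$ from below gives

$$\frac2\pi\int d\omega\,\frac{\omega\,{\rm Im}\,\chi(\mathbf q,\omega)}{\omega^2-\Omega^2}\le\chi_X .$$

For $\Omega<\omega\le\omega_1$ the kernel is at least $\omega^{-1}(1-\Omega^2/\omega_1^2)^{-1}$, which proves Eq. (5). For example, less than 31% of $\chi_X$ can be accumulated below $1.2\,\Omega$.

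We now derive an exact expression for $X-\chi^o$. If $|a|$ and $|b|$ lie below the single-particle gap, inserting Eq. (2) and closing the contour shows that

$$\Pi_\Gamma(a+b)=-\frac1{4\pi}\sum_{\mathbf k}\int_{-\infty}^{\infty}dx\,{\rm Tr}[\Gamma^\dagger G'(a+ix)\,\Gamma\, G(-b+ix)]. \tag{6}$$

Set $a=\omega/2$ and $z=a+ix$. We evaluate $\chi^o(\omega)$ with $b=a$ and $X$ with $b=-a$. Since $G(-\bar z)=-\tau_2G(z)^\dagger\tau_2$, all Green's functions then have the same argument $z$:

$$X-\chi^o(\omega)=-\frac1{4\pi}\sum_{\mathbf k}\int dx\,{\rm Tr}[m^\dagger G'm\,(\tau_3G\tau_3+\tau_2G^\dagger\tau_2)].$$

The expression in parentheses equals $-\tau_3(G\tau_1+\tau_1G^\dagger)\tau_3\tau_1$. The left side is real, so we may take the real part. Writing ${\cal H}(B)=(B+B^\dagger)/2$, we obtain

$$X-\chi^o(\omega)=\frac1{2\pi}\sum_{\mathbf k}\int dx\,{\rm Tr}[{\cal H}(\tau_1G')\,m\tau_3\,{\cal H}(G\tau_1)\,\tau_3m^\dagger]. \tag{7}$$

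Define the Hermitian matrix $M(z)=-{\cal H}(\tau_1G^{-1})$. Direct multiplication gives ${\cal H}(\tau_1G)=-G^\dagger MG$ and ${\cal H}(G\tau_1)=-G\tau_1M\tau_1G^\dagger$. Consequently

$$X-\chi^o(\omega)=\frac1{2\pi}\sum_{\mathbf k}\int dx\,{\rm Tr}[M'\,Y M\,Y^\dagger],\qquad Y=G'm\tau_3G\tau_1 . \tag{8}$$

The right side is non-negative whenever $M\ge0$ on the line ${\rm Re}\,z=\omega/2$. The bandstructure and non-magnetic disorder drop out of $M$, because $\tau_1\tau_3$ is anti-Hermitian. The same algebraic fact underlies Anderson's theorem [10].

To apply Eq. (8), consider a static pairing matrix together with an arbitrary causal normal self-energy,

$$G_{\mathbf k}^{-1}(z)=\begin{pmatrix}z-h_{\mathbf k}-\Sigma_{\mathbf k}(z)&-\Delta_{\mathbf k}\\-\Delta_{\mathbf k}&z+h_{\mathbf k}+\Sigma_{\mathbf k}(-z)\end{pmatrix},\qquad \Sigma_{\mathbf k}(z)=\int\frac{d\nu_{\mathbf k}(e)}{z-e}, \tag{9}$$

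with $d\nu\ge0$. The matrices $h$, $\Delta$ and $d\nu$ are Hermitian and need not commute. By sign-preserving we mean $\Delta_{\mathbf k}>0$. Put

$$Z_{\mathbf k}(a)=1+\int\frac{d\nu_{\mathbf k}(e)}{e^2-a^2}.$$

Let $\Delta^*$ be the supremum of those $a$ for which, at every $\mathbf k$, the measure $\nu_{\mathbf k}$ has no weight in $[-a,a]$ and $aZ_{\mathbf k}(a)<\Delta_{\mathbf k}$. Without a self-energy, $\Delta^*$ is the smallest eigenvalue of the pairing matrix. For one band with $\mathbf k$-independent $\Delta$ and $\Sigma$, the quasiparticle poles satisfy $(aZ)^2=\Delta^2+\{h+[\Sigma(a)+\Sigma(-a)]/2\}^2$, so $aZ(a)=\Delta$ is the usual equation for the renormalized gap.

*For the states of Eq. (9), Eq. (4) holds with $\Omega=2\Delta^*$.* Indeed, $\Sigma(-z)-\Sigma(\bar z)=2a\int d\nu\,\kappa$, where $\kappa=[(e+ix)^2-a^2]^{-1}$. With $\kappa_0=(e^2-a^2)^{-1}$ this gives

$$M=[\Delta-aZ(a)]\,\tau_0+a(\tau_0-\tau_1)+a\int d\nu(e)\otimes\begin{pmatrix}\kappa_0&-\kappa\\-\bar\kappa&\kappa_0\end{pmatrix}. \tag{10}$$

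For $0\le a<\Delta^*$ the first term is positive and the second is non-negative. The third is non-negative because $|\kappa|^{-1}=|e+a+ix|\,|e-a+ix|\ge\kappa_0^{-1}$. Thus $M>0$. At $x=0$ this shows that $G^{-1}$ is invertible, so the single-particle gap is at least $\Delta^*$ and Eq. (6) is valid. Equation (8) then proves the claim.

A sign-preserving state of this kind can therefore resonate below $2\Delta^*$ only if $\alpha\ge1$, however strong or frequency dependent its damping. The suppression of damping below $T_c$ [4,5] can raise $X$, but it cannot evade Eq. (5). The calculation of Ref. [5] uses a Green's function of the form (9). It also has further inter-orbital vertices and a gap cutoff, so our result does not apply to it verbatim. When $M$ is not positive everywhere, as for cut off or retarded pairing, one can split it into positive and negative parts, $M=M_+-M_-$. For any $a$ below the gap, Eq. (4) then holds with $\Omega=2a$ if $X$ is increased by the magnitude of the two cross terms in Eq. (8).

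More can be said in BCS theory with intra-band pairing, where we allow complex, anisotropic or nodal gaps and define $X$ using $|\Delta|$. Both $\chi^o$ and $X$ are sums over pairs of band states at $\mathbf k$ and $\mathbf{k+q}$, with the same non-negative matrix element weights. A pair with band energies $\xi,\xi'$ and relative gap phase $\varphi$ contributes to $\chi^o$ the amount

$$K(\omega)=\frac12\Big[1-\frac{\xi\xi'+|\Delta\Delta'|\cos\varphi}{EE'}\Big]\frac{\epsilon}{\epsilon^2-\omega^2},\qquad \epsilon=E+E',$$

where $E=(\xi^2+|\Delta|^2)^{1/2}$. Its contribution $K_X$ to $X$ is $K(0)$ at $\varphi=\pi$. Write $\xi=E\cos\theta$ and $|\Delta|=E\sin\theta$, with $0\le\theta\le\pi$, and let $\sigma=(\theta+\theta')/2$. The coherence factor becomes $\sin^2\sigma-\sin\theta\sin\theta'\cos^2(\varphi/2)$. Hence $K_X=\sin^2\sigma/\epsilon$ and

$$K(\omega)-K_X=\frac{\omega^2\sin^2\sigma-\epsilon^2\sin\theta\sin\theta'\cos^2(\varphi/2)}{\epsilon\,(\epsilon^2-\omega^2)}. \tag{11}$$

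Since $\epsilon^2\sin\theta\sin\theta'\ge4|\Delta\Delta'|$, *Eq. (4) holds with*

$$\Omega=\min\;2|\Delta\Delta'|^{1/2}\,|\cos(\varphi/2)|, \tag{12}$$

the minimum being taken over pairs with non-zero weight. This complements the familiar upper limit $\omega_{\rm res}<\min(E+E')$. For equal, constant gap magnitudes, a resonance at $\omega_{\rm res}$ requires $|\cos(\varphi/2)|\le\omega_{\rm res}/2|\Delta|$. It thus sets a quantitative lower limit on the phase difference.

Distant nodes and unpaired bands do not spoil this result. Equation (11) also gives $K(\omega)\le K_X/(1-\omega^2/\epsilon^2)$ for every pair. Pairs with $\epsilon>\Lambda>\Omega$ may therefore be omitted from the minimum, at the price of replacing $X$ by $X/(1-\Omega^2/\Lambda^2)$.

The condition $\alpha<1$ can be traced to the normal state. Let $\chi^o_n(\mathbf q;t)$ be the static Lindhard function of the normal metal with the same Bloch functions and the dispersions $\xi-t|\Delta|$. Then

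$$X(\mathbf q)\le\bar X(\mathbf q)\equiv\int_{-\infty}^{\infty}\frac{dt}{2(1+t^2)^{3/2}}\;\chi^o_n(\mathbf q;t), \tag{13}$$

with equality if $|\Delta|=|\Delta'|$ for all pairs.

For the proof, put $t=\cot\psi$, so that the normalized weight becomes $dp=\frac12\sin\psi\,d\psi$. The shifted energies are $y=E\sin(\psi-\theta)/\sin\psi$ and $y'=E'\sin(\psi-\theta')/\sin\psi$. Take $\theta<\theta'$; the opposite order is symmetric, and $\theta=\theta'$ follows by continuity. The Lindhard kernel equals $1/(y-y')$ for $\theta<\psi<\theta'$ and vanishes otherwise. On this interval, with $\delta=(\theta'-\theta)/2$,

$$\int dp=\sin\sigma\sin\delta,\qquad \int(y-y')\,dp=\epsilon\sin^2\delta .$$

The Cauchy-Schwarz inequality gives $\int dp/(y-y')\ge\sin^2\sigma/\epsilon=K_X$. Equality holds when $y-y'$ is independent of $t$, that is, when $|\Delta|=|\Delta'|$. This proves Eq. (13).

It therefore suffices that the smeared normal metal be paramagnetic, in the sense that the eigenvalues of $J\bar X$ are below one. For a uniform gap the smearing is an average over chemical potential, analogous to Maldague's representation of a finite temperature [11]. The weight is even in $t$. So if the Lindhard function is bounded and twice differentiable in the band shift, $\bar X$ differs from its normal state value only at order $\Delta^2\ln\Delta$.

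These results are optimal. Take a scalar $J>0$ and nested bands, $\xi'=-\xi$, with a constant gap magnitude and relative phase. The numerator in Eq. (11) is then $\omega^2-\Omega^2$ for every pair, so $\chi^o(\Omega)=X$. For $\varphi\ne0$ the pole tends to $\Omega$ as $\alpha\to1$ from below. For $\varphi=0$, any $J$ with $\chi^o(0)<1/J<X$ gives a sign-preserving state that is stable at $\mathbf q$ and has a true pole below $2\Delta$. *The usual rule is thus false without the condition on $\alpha$.* If the nested bands are flat, the spectrum is a single line, at which Eq. (5) is an equality. Flat bands with unequal gaps and $\xi=-\xi'\to\infty$ show likewise that the geometric mean in Eq. (12) cannot be increased.

Retarded pairing can be treated without a remainder in the hot spot approximation of Refs. [7–9]. There $G^{-1}=Z(z)[z-\Delta(z)\tau_1]-\xi\tau_3$. Differences between bubbles are computed with $\sum_{\mathbf k}\to\gamma\int d\xi\,d\xi'$, where $\gamma>0$, and several hot spots simply add. One has

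$$\int d\xi\,G=-\pi(g+f\tau_1),\qquad g=\frac{z}{\sqrt{\Delta^2-z^2}},\qquad f=\frac{\Delta}{\sqrt{\Delta^2-z^2}} .$$

Since $f^2-g^2=1$, we may write $f=\cosh(u+iv)$ and $g=\sinh(u+iv)$. With $m=1$, Eq. (7) becomes

$$X-\chi^o(\omega)=\pi\gamma\!\int\! dx\,({\rm Re}f\,{\rm Re}f'-{\rm Re}\,g\,{\rm Re}\,g')=\pi\gamma\!\int\! dx\,\cos v\cos v'\cosh(u-u'). \tag{14}$$

The last integrand has the sign of ${\rm Re}f\,{\rm Re}f'$. If the two spots have the same $\Delta(z)$, it equals $\cos^2v\ge0$, *whatever the frequency dependence of the gap*. Moreover, Eq. (6) at $a=b=0$ gives

$$X=\chi^o_n(\mathbf q,0)-\frac{\pi\gamma}{2}\int dx\,\Big[1-\frac{x^2+\Delta\Delta'}{\sqrt{(x^2+\Delta^2)(x^2+\Delta'^2)}}\Big]\le\chi^o_n(\mathbf q,0),$$

where the gaps are evaluated at $ix$ and $\chi_n^o(\mathbf q,0)$ is the normal state bubble. So whenever ${\rm Re}f\,{\rm Re}f'\ge0$, normal state paramagnetism is the only further condition, which extends the observation of Ref. [8]. Equation (5) then holds with $\Omega$ equal to twice the smaller gap edge, and with $\chi_X$ replaced by $(2/\pi)\int_0^\infty d\omega\,{\rm Im}\,\chi_n/\omega$. In this form it relates measurable spectra, and it tests broad peaks as well as sharp ones.

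Finally we return to the bi-layer of Ref. [6], with layer spacing $l$ and inter-layer exchange $J_\perp$. Its susceptibility separates into even and odd parts [12],

$$\chi=\cos^2\frac{q_zl}{2}\,\frac{\chi^o_e}{1-J_e\chi^o_e}+\sin^2\frac{q_zl}{2}\,\frac{\chi^o_{\rm odd}}{1-J_{\rm odd}\chi^o_{\rm odd}}. \tag{15}$$

Here $J_e=(J-J_\perp)/2$ and $J_{\rm odd}=(J+J_\perp)/2$. In terms of the bonding and antibonding bands, $\chi^o_e=\chi^o_{++}+\chi^o_{--}$ and $\chi^o_{\rm odd}=\chi^o_{+-}+\chi^o_{-+}$.

For in phase $d$-wave gaps at $\mathbf q=(\pi,\pi)$, every pair has $\varphi=\pi$, and so $\chi^o(0)=X$. If the threshold is reached where the gaps are non-zero, $\chi^o$ diverges there in two dimensions [7]. Each channel with positive exchange and $\alpha<1$ then has a pole. Out of phase $s$-wave gaps also have $\varphi=\pi$ in the odd channel, which is why Ref. [6] could not separate the two states.

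The even channel, however, connects only states of the same parity. The overall sign within each parity block can be removed by conjugating with $\tau_3$, so Eqs. (10) and (12) apply. *If $\alpha<1$ in the even channel, the out of phase $s$-wave state has no even mode below twice its minimum gap, and its even spectrum obeys Eq. (5).* For isotropic gaps, with $\mathbf q$ spanning the Fermi surface that has the smaller gap, this covers the entire spin gap. An undamped even mode, which is how the data of Ref. [3] are usually read, then excludes that state for every bandstructure satisfying the Stoner condition. The same selection rule was found numerically in particular models of $La_3Ni_2O_7$ [13]. For interactions between spin densities, it follows here without a choice of model.

In conclusion, within Eq. (1) a resonance below twice the minimum gap requires either a gap that is not sign-preserving or a violation of the static condition $\alpha<1$. Above threshold, Eq. (5) limits how much weight a sign-preserving state can place in a peak. The derivation does not cover finite temperature, spin-orbit coupling, frequency dependent vertex corrections or mixing with channels other than the spin densities. For retarded pairing on a general lattice it leaves the explicit remainder described below Eq. (10). Absolute measurements of ${\rm Im}\,\chi$ above and below $T_c$, separated into even and odd channels in the bi-layer materials, would allow these bounds to be applied directly.

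---

[1] D. J. Scalapino, Rev. Mod. Phys. **84**, 1383 (2012); M. Eschrig, Adv. Phys. **55**, 47 (2006).

[2] J. Rossat-Mignod *et al.*, Physica C **185–189**, 86 (1991); H. A. Mook *et al.*, Phys. Rev. Lett. **70**, 3490 (1993); H. F. Fong *et al.*, Phys. Rev. Lett. **75**, 316 (1995).

[3] S. Pailhès *et al.*, Phys. Rev. Lett. **91**, 237002 (2003); **93**, 167001 (2004).

[4] S. Onari, H. Kontani and M. Sato, Phys. Rev. B **81**, 060504 (2010); S. Onari and H. Kontani, arXiv:1105.6233; see also the Comment, arXiv:1106.2376.

[5] L. Takeuchi, Y. Yamakawa and H. Kontani, arXiv:1805.09716.

[6] D. Z. Liu, Y. Zha and K. Levin, Phys. Rev. Lett. **75**, 4130 (1995).

[7] Ar. Abanov and A. V. Chubukov, Phys. Rev. Lett. **83**, 1652 (1999).

[8] A. V. Chubukov, D. Pines and J. Schmalian, arXiv:cond-mat/0201140. For non-crossing pockets, see the appendix of S. Maiti, J. Knolle, I. Eremin and A. V. Chubukov, arXiv:1108.0266.

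[9] P. Hlobil, B. Narozhny and J. Schmalian, arXiv:1308.0427.

[10] P. W. Anderson, J. Phys. Chem. Solids **11**, 26 (1959).

[11] P. F. Maldague, Surf. Sci. **73**, 296 (1978).

[12] A. J. Millis and H. Monien, Phys. Rev. B **54**, 16172 (1996); I. Eremin, D. K. Morr, A. V. Chubukov and K. Bennemann, arXiv:cond-mat/0611267.

[13] S. Bötzel, F. Lechermann, J. Gondolf and I. M. Eremin, arXiv:2401.16151.
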